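\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bk}{\Bbbk}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\cyc}{\mathrm{cyc}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}

\title{Anti-pre-Lie algebras and their Lie subalgebras}
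\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bai, Dotsenko, Liu and Wang showed that Lie subalgebras of anti-pre-Lie algebras satisfy the standard identity of degree five, and asked whether there are other constraints. We show that there are, already in dimension seven, and that no finite list of first-order axioms describes these Lie algebras. We then solve the embedding problem for finitely generated perfect Lie algebras. For them the standard identity is sufficient: an algebra satisfying it is the algebra of all vector fields tangent to a one-dimensional foliation on its scheme of subalgebras of codimension one. For an arbitrary Lie algebra satisfying the identity, the obstruction to embedding is a union of solvable ideals. Finally, we determine the structure of finitely generated anti-pre-Lie algebras with perfect commutator algebra.
\end{abstract}

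\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A bilinear product $\circ$ on a vector space $A$, with commutator $[x,y]=x\circ y-y\circ x$, makes $A$ an anti-pre-Lie algebra \cite{LiuBai} if
\begin{align}
&x\circ(y\circ z)-y\circ(x\circ z)=[y,x]\circ z,\label{eq:AP1}\\
&[x,y]\circ z+[y,z]\circ x+[z,x]\circ y=0.\label{eq:AP2}
\end{align}
The commutator is then a Lie bracket. Bai, Dotsenko, Liu and Wang \cite[Theorem~2.8]{BDLW} discovered that this bracket always satisfies the standard identity of degree five,
\begin{equation}\label{eq:st5}
\sum_{\sigma\in S_4}\sgn(\sigma)\,[x_{\sigma(1)},[x_{\sigma(2)},[x_{\sigma(3)},[x_{\sigma(4)},x_5]]]]=0.
\end{equation}
They asked which Lie algebras occur as commutator algebras, and whether anything besides \eqref{eq:st5} prevents a Lie algebra from being embedded in one \cite[\S1 and \S4.1.1]{BDLW}.

The embedding question has an older relative. A Lie algebra is \emph{Wronskian special} if it embeds in a commutative differential algebra equipped with the bracket
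\begin{equation}\label{eq:Wr}
[f,g]=fg'-f'g.
\end{equation}
The product $f\star g=fg'$ is a Novikov product, and every Novikov product $\star$ yields an anti-pre-Lie product $-f\star g-2g\star f$ with the same commutator \cite{LiuBai}. Thus
\begin{equation}\label{eq:chain}
\text{Wronskian special}\ \Longrightarrow\ \text{embeds in a Novikov algebra}\ \Longrightarrow\ \text{embeds in an anti-pre-Lie algebra}.
\end{equation}
The problem of recognizing Wronskian special algebras goes back to Lawvere \cite{Lawvere}; see also \cite{Poinsot}. Identity \eqref{eq:st5} is known to be sufficient for simple algebras, by Razmyslov \cite{Raz85}, and for semiprime algebras, by Pogudin and Razmyslov \cite{PR}. Over an algebraically closed field it is sufficient for finite-dimensional perfect algebras, which are current algebras of $\fsl_2$ by Zubrilin and Stepanov \cite{ZS}. Recently Dotsenko, Petukhov, Wang and Zhang \cite{DPWZ}, and independently Hao and Chen (see \cite{DPWZ}), proved that all identities of the bracket \eqref{eq:Wr} follow from \eqref{eq:st5}. Hence no further \emph{identity} obstructs either kind of embedding. On the other hand, Dotsenko, Mashurov and Sartayev \cite{DMS} found a Lie algebra satisfying \eqref{eq:st5} which embeds in no Novikov algebra. The question for anti-pre-Lie algebras was left open.

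The purpose of this paper is to answer that question, and to locate the boundary between the algebras for which \eqref{eq:st5} suffices and those for which it does not.

In the first part of the paper, we construct finite-dimensional Lie algebras $\g_r$, $r\ge1$, which satisfy \eqref{eq:st5} and embed in no anti-pre-Lie algebra, although all their subalgebras with fewer than $r$ generators are Wronskian special (Theorem~\ref{thm:counter}). The algebra $\g_1$ has dimension seven. It follows that none of the classes in \eqref{eq:chain} is finitely axiomatizable, or defined by quasi-identities in a bounded number of variables (Corollary~\ref{cor:axioms}).

The derived algebra of $\g_r$ has codimension one. In the second part, we show that the situation is the opposite in codimension zero: for a finitely generated perfect Lie algebra $\g$, all the conditions in \eqref{eq:chain} are equivalent to \eqref{eq:st5}. In fact we identify such an algebra completely. If $Y$ is the scheme of subalgebras of codimension one in $\g$ and $T$ is its tautological line bundle, then $T$ is the tangent bundle of a nonsingular one-dimensional foliation on $Y$, and
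\[
\g\cong\Gamma(Y,T)
\]
(Theorem~\ref{thm:perfect}). Here $\g$ may be infinite-dimensional and may have abelian ideals. For an arbitrary algebra satisfying \eqref{eq:st5}, we prove that the obstruction to embedding is a union of solvable ideals (Theorem~\ref{thm:radical}), which contains the embedding theorems for simple and semiprime algebras. Lastly, we show that a finitely generated anti-pre-Lie algebra with perfect commutator algebra is the product of an algebra of Novikov type on a line bundle and a family of three-dimensional algebras (Theorem~\ref{thm:structure}). We do not obtain an embedding criterion for all Lie algebras, and we do not know whether the last implication in \eqref{eq:chain} is always reversible.

Several tools are borrowed. The algebra $\Phi$ of Section~\ref{sec:Phi} is due to Razmyslov \cite{Raz85}. The scheme $Y$ and its affine charts come from the integrability algebra of \cite{DPWZ}. The localization and the final step in the proof of Theorem~\ref{thm:radical} follow \cite{PR}. The main new device of the second part is a family of covariant differential operators which undo multiplication in the integrability algebra (Proposition~\ref{prop:division}).

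Section~\ref{sec:obstructions} contains the counterexamples and is self-contained. Section~\ref{sec:perfect} contains the embedding theorems; it relies on two results of \cite{DMS,DPWZ}, stated as Theorem~\ref{thm:input}. Section~\ref{sec:commutator} treats commutator algebras, and Section~\ref{sec:open} lists open questions. Computations with differential polynomials are collected in Appendix~\ref{app}.

The ground field $\bk$ is any field of characteristic zero. The derived series of $\g$ is $\g^{(0)}=\g$, $\g^{(l+1)}=[\g^{(l)},\g^{(l)}]$. The symbol $\sum_{\cyc}$ denotes the sum over cyclic permutations of three indicated arguments.

\section{Obstructions to embedding}\label{sec:obstructions}

In this section, we construct the algebras $\g_r$, show that they do not embed, and show that their small subalgebras do.

\subsection{A family of solvable Lie algebras}

For $r\ge1$, let $\g_r$ have the basis
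\[
h,\quad x,\ y,\ z,\quad u_i,\ v_j,\quad z_{ij}\qquad(1\le i,j\le r),
\]
and put $w=z_{11}+\dots+z_{rr}$. The operator $\ad h$ is diagonal, with eigenvalue $2$ on $x$ and $y$, eigenvalue $4$ on $z$, eigenvalue $3$ on the $u_i$ and $v_j$, and eigenvalue $6$ on the $z_{ij}$. Up to skew-symmetry, the other nonzero brackets of basis elements are
\[
[x,y]=z,\qquad [x,z]=w,\qquad [u_i,v_j]=z_{ij}.
\]
These brackets respect the eigenvalues, and every double bracket of three distinct basis elements other than $h$ is zero. Hence $\g_r$ is a Lie algebra. Its derived algebra is nilpotent of codimension one, and $\dim\g_r=r^2+2r+4$.

\begin{theorem}\label{thm:counter}
The Lie algebra $\g_r$ satisfies \eqref{eq:st5}. Every Lie homomorphism from $\g_r$ to an anti-pre-Lie algebra annihilates $w$. Every subalgebra of $\g_r$ generated by fewer than $r$ elements is Wronskian special.
\end{theorem}

\begin{proof}[Proof of the first two assertions]
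The eigenvalues of four distinct basis elements add up to at least $0+2+2+3=7$, while all eigenvalues of $\ad h$ lie between $0$ and $6$. This proves \eqref{eq:st5}.

We use the same letters for the images of the basis elements in an anti-pre-Lie algebra. Suppose that $[h,a]=\lambda a$ and $[h,b]=\lambda b$, and put $c=[a,b]$. Identity \eqref{eq:AP2} for $(h,a,b)$ reads $\lambda c+c\circ h=0$. Since $[h,c]=2\lambda c$, we get
\[
c\circ h=-\lambda c,\qquad h\circ c=\lambda c.
\]
Applying this to the pairs $(x,y)$ and $(u_i,v_i)$ gives
\[
h\circ z=2z,\qquad w\circ h=-3w,\qquad h\circ w=3w.
\]
Put $p=x\circ z$, so that $z\circ x=p-w$. By \eqref{eq:AP1},
\[
h\circ p=x\circ(h\circ z)+[x,h]\circ z=2p-2p=0.
\]
Identity \eqref{eq:AP2} for $(h,x,z)$ gives
\[
0=2\,x\circ z+w\circ h-4\,z\circ x=2p-3w-4(p-w)=w-2p.
\]
Therefore $3w=h\circ w=2\,h\circ p=0$.
\end{proof}

\subsection{Models in distributions}

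To prove the last assertion, we represent two pieces of $\g_r$ by vector fields whose coefficients are formal distributions. Let
\[
M=\bigl(\bk[t,t^{-1}]\oplus\bk[t]\theta\bigr)/\bk[t],\qquad \theta'=t^{-1},
\]
and let $\delta\in M$ be the class of $t^{-1}$. Then $M$ is a $\bk[t]$-module with a compatible derivation, and
\[
t\delta=0,\qquad t\delta'=-\delta,\qquad t\delta''=-2\delta'.
\]
Let $R=\bk[t]\oplus M$ be the differential algebra in which $M^2=0$.

\begin{proof}[End of the proof of Theorem~\ref{thm:counter}]
Consider the subalgebras $\fa=\langle h,x,y,z,w\rangle$ and $\fc=\langle h,u_i,v_j,z_{ij}\rangle$ of $\g_r$. The formulas
\[
h\mapsto-2t,\qquad x\mapsto s,\qquad y\mapsto\theta,\qquad z\mapsto s\delta,\qquad w\mapsto s^2\delta'
\]
embed $\fa$ in $R\otimes\bk[s]/(s^3)$ with the bracket \eqref{eq:Wr}, where $s'=0$. Likewise,
\[
h\mapsto-3t,\qquad u_i\mapsto a_i,\qquad v_j\mapsto b_j\theta,\qquad z_{ij}\mapsto a_ib_j\delta
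\]
embed $\fc$ in $R\otimes\bk[a_1,\dots,a_r,b_1,\dots,b_r]/(a_1,\dots,a_r)^2$, where $a_i'=b_j'=0$. Hence the subalgebra
\[
G=\bk(h,h)\oplus\fa^{(1)}\oplus\fc^{(1)}\subset\fa\times\fc
\]
is Wronskian special. The algebra $\g_r$ is obtained from $G$ by identifying $w\in\fa$ with $\sum_iz_{ii}\in\fc$.

Let $U$, $V$, $Z$ be the spans of the $u_i$, the $v_j$ and the $z_{ij}$, so that $Z=U\otimes V$. Any set of fewer than $r$ elements of $\g_r$ lies in a subalgebra
\[
\mathfrak s=\langle h,x,y,z\rangle\oplus U_0\oplus V_0\oplus Z
\]
with $U_0\subset U$ and $V_0\subset V$ of dimension less than $r$. The tensor $w$ has rank $r$, so it does not belong to $U_0\otimes V_0$. Choose a complement $Z_0$ to $\bk w$ in $Z$ which contains $U_0\otimes V_0$. Then
\[
\bk(h,h)\oplus\fa^{(1)}\oplus U_0\oplus V_0\oplus Z_0
\]
is a subalgebra of $G$ which maps isomorphically onto $\mathfrak s$. Thus $\mathfrak s$ is Wronskian special.
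\end{proof}

\subsection{Absence of a finite axiomatization}

We use the first-order language of Lie algebras over $\bk$, which has a unary operation for each scalar.

\begin{corollary}\label{cor:axioms}
Let $\mathcal K$ be a class of Lie algebras which contains all Wronskian special algebras, and whose members all embed in anti-pre-Lie algebras.
\begin{enumerate}
\item No set of universal sentences in a bounded number of variables defines $\mathcal K$, even among finite-dimensional solvable algebras satisfying \eqref{eq:st5}.
\item No finite set of first-order sentences defines $\mathcal K$ among Lie algebras satisfying \eqref{eq:st5}.
\end{enumerate}
\end{corollary}

\begin{proof}
A universal sentence in fewer than $r$ variables which holds in all Wronskian special algebras holds in $\g_r$, and $\g_r\notin\mathcal K$. This proves (1).

Wronskian special algebras are closed under subalgebras and ultraproducts, so they form a class defined by universal sentences. Each of these sentences holds in $\g_r$ for all large $r$. Therefore a nonprincipal ultraproduct of the $\g_r$ is Wronskian special. If one sentence defined $\mathcal K$, its negation would hold in every $\g_r$, and hence in the ultraproduct. This proves (2).
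\end{proof}

\section{Perfect Lie algebras and their vector fields}\label{sec:perfect}

In this section, we recall how the calculus of covariants applies to every Lie algebra satisfying \eqref{eq:st5}. We then describe the foliation on the scheme of subalgebras of codimension one, and prove the embedding theorems.

\subsection{Recollections on covariants}

Let $\bk\{X\}$ be the algebra of differential polynomials in a countable set of variables $X$. Give $x^{(j)}$ the weight $1-j$. Take a new variable $y$, and let $\delta_y$ be the derivation which commutes with differentiation and satisfies $\delta_y(x)=yx'-y'x$ for $x\in X$. For $f\in\bk\{X\}$ of weight $m$, put
\[
\varepsilon(f)=\delta_y(f)-yf'+my'f.
\]
We call $f$ a \emph{covariant} if $\varepsilon(f)=0$. Products of covariants are covariants. So is the derivative of a covariant of weight zero, and so is the Wronskian determinant
\[
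W(a,b,c)=\det\begin{pmatrix}a&b&c\\a'&b'&c'\\a''&b''&c''\end{pmatrix},
\]
which has weight zero; see Appendix~\ref{app}.

\begin{theorem}[\cite{DMS,DPWZ}]\label{thm:input}
Equip $\bk\{X\}$ with the bracket \eqref{eq:Wr}.
\begin{enumerate}
\item Every covariant of weight one is a Lie polynomial in the variables $X$.
\item A Lie polynomial which vanishes in $\bk\{X\}$ is a consequence of \eqref{eq:st5}.
\end{enumerate}
\end{theorem}

Part (1) is the criterion for Lie polynomials stated last in the introduction of \cite{DMS}. It is formulated there for the free Novikov algebra, which is the weight one component of $\bk\{X\}$ by \cite{DL}. Part (2) is the first assertion of \cite[Theorem~1.1]{DPWZ}.

We shall use this theorem in the following form, which we call \emph{transfer}. Let $\g$ satisfy \eqref{eq:st5}. Then every covariant of weight one defines an operation on $\g$. Every equality between linear combinations and compositions of such covariants holds in $\g$. A homomorphism from $\g$ to a differential algebra with the bracket \eqref{eq:Wr} takes each of these operations to the evaluation of the corresponding differential polynomial.

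\subsection{The algebra of Wronskians}\label{sec:Phi}

Let $\g$ satisfy \eqref{eq:st5}. For $a,b,c\in\g$, the covariant $W(a,b,c)d$ defines an operator $W(a,b,c)\in\End(\g)$. Let $\Phi$ be the algebra generated by these operators, with no unit adjoined. By transfer it is commutative. For $x\in\g$ and $\varphi\in\Phi$, put $x(\varphi)=[\ad x,\varphi]$; this operator corresponds to the covariant $x\varphi'$. We have
\begin{equation}\label{eq:derW}
x(W(a,b,c))=W([x,a],b,c)+W(a,[x,b],c)+W(a,b,[x,c]),
\end{equation}
so $\g$ acts on $\Phi$ by derivations. The following identities hold in $\g$ by transfer, for all $\varphi,\psi\in\Phi$:
\begin{gather}
x(\varphi)y=y(\varphi)x,\qquad(\psi x)(\varphi)=\psi\,x(\varphi),\qquad[\varphi x,y]=\varphi[x,y]-y(\varphi)x,\label{eq:LR}\\
[\varphi x,\psi y]=\varphi\psi[x,y]+\varphi\,x(\psi)y-\psi\,y(\varphi)x,\label{eq:LR2}\\
W(a,b,c)d=W(d,b,c)a+W(a,d,c)b+W(a,b,d)c,\label{eq:Cramer}\\
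\textstyle\sum_{\cyc(a,b,c)}[[a,b],[c,d]]=-2W(a,b,c)d,\label{eq:omega}\\
[[a,b],[c,d]]=W(a,b,d)c-W(a,b,c)d,\label{eq:second}\\
W(\varphi a,b,c)=\varphi W(a,b,c)+2d(a(\varphi))-a(d(\varphi)),\quad\text{where }d=[b,c].\label{eq:Wphi}
\end{gather}
In $\bk\{X\}$, the first two lines follow from the Leibniz rule and the third is Cramer's rule. The last three are checked in Appendix~\ref{app}.

We write $\widehat\Phi=\bk\,\id+\Phi$.

\begin{lemma}\label{lem:unit}
Suppose that $\g=\fb\g$, where $\fb$ is an ideal of $\widehat\Phi$ generated by finitely many elements of $\Phi$. Then $\id\in\Phi$. In particular, $\id\in\Phi$ if $\g$ is finitely generated and perfect.
\end{lemma}

\begin{proof}
We have $\g=\fb^4\g$. A derivation maps $\fb^n$ to $\fb^{n-1}$, so \eqref{eq:Wphi} shows that every $W(a,b,c)$ lies in $\fb^2$. Hence $\Phi\subset\fb^2\subset\fb\subset\Phi$. A finitely generated ideal equal to its square is generated by an idempotent $e$. Since $\g=e\g$, we have $e=\id$.

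If $\g$ is perfect, then $\g=\g^{(2)}=\Phi\g$ by \eqref{eq:second}. A finite set of generators of $\g$ therefore lies in $\fb\g$ for some $\fb$ as above. By \eqref{eq:LR2}, $\fb\g$ is a subalgebra, so it equals $\g$.
\end{proof}

\subsection{The scheme of subalgebras of codimension one}

For any Lie algebra $\g$, its \emph{integrability algebra} \cite{DPWZ} is the graded commutative algebra
\[
S=\bigoplus_{m\ge0}S^m=\Sym(\g)\big/\bigl(a\cdot[b,c]+b\cdot[c,a]+c\cdot[a,b]\mid a,b,c\in\g\bigr),
\]
with $S^1=\g$. Put $Y=\Proj S$ and $T=\mathcal O_Y(1)$. The $\bk$-points of $Y$ are the subalgebras of codimension one in $\g$, and the fibre of $T$ at such a subalgebra $\mathfrak h$ is $\g/\mathfrak h$.

For $x\in\g$, the operator $\ad x$ extends to a derivation of $S$. On $S_x=S[x^{-1}]$ we thus have a derivation $\partial_x=x^{-1}\ad x$ of degree $-1$. Let $\iota_x\colon\g\to S_x$ be the natural map.

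\begin{lemma}\label{lem:charts}
The map $\iota_x$ is a Lie homomorphism to $(S_x,\partial_x)$ with the bracket \eqref{eq:Wr}. For $f\in S[x^{-1},y^{-1}]$ of degree $m$, we have
\[
\partial_yf=\partial_xf-m\,y^{-1}(\partial_xy)f.
\]
\end{lemma}

\begin{proof}
The defining relation of $S$ can be written as $x\cdot[y,z]=y\cdot[x,z]-z\cdot[x,y]$. Division by $x$ gives $[y,z]=y\,\partial_xz-z\,\partial_xy$, which is the first assertion. It also proves the second one for $f=z\in\g$. Both sides of that formula are derivations in $f$, so it holds in general.
\end{proof}

Consequently, for local sections $f,g$ of $T$, neither the section $f\partial_xg-g\partial_xf$ of $T$ nor the derivation $f\partial_x$ of $\mathcal O_Y$ depends on the chart $D_+(x)$. This makes $T$ a Lie algebroid of rank one, and we obtain a Lie homomorphism
\[
\eta\colon\g\longrightarrow\Gamma(Y,T).
\]
The Lie algebra $\Gamma(Y,T)$ is Wronskian special, since it embeds in $\prod_xS_x$.

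Suppose now that $\g$ satisfies \eqref{eq:st5}. Write $\varphi\in\Phi$ as a polynomial in Wronskians, and evaluate it in $(S_x,\partial_x)$. By transfer, the resulting element $\varphi_x$ satisfies $\iota_x(\varphi w)=\varphi_x\iota_x(w)$ for all $w\in\g$. Taking $w=x$, we see that $\varphi_x$ depends only on $\varphi$, and that $\varphi_x=1$ if $\varphi=\id$.

\subsection{Division in the integrability algebra}

Let $D_{ijk}(a,b,c)$ be the determinant whose rows are the derivatives of $(a,b,c)$ of orders $i$, $j$, $k$. Thus $W=D_{012}$. Put $\Sigma=D_{014}+2D_{023}$. For $m\ge2$ and variables $a,b,c,x$, define the differential operator
\[
L^m_{a,b,c;x}(f)=W(a,b,c)\bigl(xf''-(2m-1)x'f'+m(2m-1)x''f\bigr)+m^2\,\Sigma(a,b,c)\,xf.
\]
The expression in parentheses is a Rankin--Cohen bracket, and the term with $\Sigma$ corrects its failure to be covariant. The next lemma is proved in Appendix~\ref{app}.

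\begin{lemma}\label{lem:lowering}
The operator $L^m_{a,b,c;x}$ takes covariants of weight $m$ to covariants of weight $m-1$. For every differential polynomial $f$,
\begin{equation}\label{eq:lowering}
\sum_{\cyc(p,q,r)}L^m_{a,b,c;[q,r]}(pf)=m(2m+1)\,W(a,b,c)\,W(p,q,r)\,f.
\end{equation}
\end{lemma}

For a subspace $U\subset\g$, we denote by $U^N\subset S^N$ the span of the products of $N$ elements of $U$.

\begin{proposition}\label{prop:division}
Let $\g$ satisfy \eqref{eq:st5}, let $U\subset\g$ be a subspace, and let $N\ge1$. Let $\varphi\in\Phi$ be a linear combination of products of at least $2N$ operators $W(a,b,c)$ with $a,b,c\in U$. Then there are finitely many elements $u_\alpha\in U^N$ and linear maps $\lambda_\alpha\colon S^{N+1}\to\g$ such that
\begin{equation}\label{eq:div1}
\sum_\alpha\lambda_\alpha(u_\alpha\cdot w)=\varphi w\qquad(w\in\g).
\end{equation}
Moreover, for each $x\in\g$ there are linear maps $\Lambda^x_\alpha\colon S_x\to S_x$ such that
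\begin{equation}\label{eq:div2}
\Lambda^x_\alpha(v)=\iota_x(\lambda_\alpha(v))\quad(v\in S^{N+1}),\qquad\sum_\alpha\Lambda^x_\alpha(u_\alpha f)=\varphi_xf\quad(f\in S_x).
\end{equation}
\end{proposition}

\begin{proof}
By linearity we may assume that
\[
\varphi=\psi\prod_{m=2}^{N+1}W(a_m,b_m,c_m)\,W(p_m,q_m,r_m),
\]
where $\psi$ is a possibly empty product of Wronskians. At first we regard all the arguments as independent variables.

Let $\alpha$ run over the $3^N$ ways of choosing, for each $m$, a cyclic permutation $(\bar p_m,\bar q_m,\bar r_m)$ of $(p_m,q_m,r_m)$. Put
\[
u_\alpha=\bar p_2\cdots\bar p_{N+1},\qquad\Lambda_\alpha=\psi\,\Lambda_{\alpha,2}\Lambda_{\alpha,3}\cdots\Lambda_{\alpha,N+1},\qquad\Lambda_{\alpha,m}=\frac{L^m_{a_m,b_m,c_m;[\bar q_m,\bar r_m]}}{m(2m+1)}.
\]
Applying \eqref{eq:lowering} for $m=N+1,N,\dots,2$ in turn, we obtain
\begin{equation}\label{eq:div3}
\sum_\alpha\Lambda_\alpha(u_\alpha f)=\varphi f
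\end{equation}
for every differential polynomial $f$.

For new variables $v_0,\dots,v_N$, Lemma~\ref{lem:lowering} shows that $\Lambda_\alpha(v_0\cdots v_N)$ is a covariant of weight one. It is multilinear and symmetric in the $v_i$. It vanishes when $v_0v_1$ is replaced by $a[b,c]+b[c,a]+c[a,b]$, because the latter is zero in $\bk\{X\}$. We now give the arguments of $\varphi$ their values in $U$. By transfer, the covariant defines a linear map $\lambda_\alpha\colon S^{N+1}\to\g$, and \eqref{eq:div3} gives \eqref{eq:div1}.

Finally, let $\Lambda^x_\alpha$ be the operator $\Lambda_\alpha$ evaluated in the differential algebra $(S_x,\partial_x)$. The first equality in \eqref{eq:div2} holds by Lemma~\ref{lem:charts} and transfer, and the second is \eqref{eq:div3}.
\end{proof}

\subsection{The embedding theorem for perfect algebras}

\begin{theorem}\label{thm:perfect}
For a finitely generated perfect Lie algebra $\g$, the following conditions are equivalent:
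\begin{enumerate}
\item $\g$ embeds in an anti-pre-Lie algebra;
\item $\g$ embeds in a Novikov algebra;
\item $\g$ is Wronskian special;
\item $\eta\colon\g\to\Gamma(Y,T)$ is an isomorphism;
\item $\g$ satisfies the standard identity of degree five.
\end{enumerate}
When they hold, $Y$ is quasi-compact, and the anchor of the Lie algebroid $T$ vanishes nowhere.
\end{theorem}

\begin{proof}
We have already seen that $(4)\Rightarrow(3)\Rightarrow(2)\Rightarrow(1)$, and $(1)\Rightarrow(5)$ is \cite[Theorem~2.8]{BDLW}. Assume (5). By Lemma~\ref{lem:unit}, there is a subspace $U\subset\g$ with a finite basis $z_1,\dots,z_d$ such that $\id$ is a polynomial without constant term in the operators $W(a,b,c)$, $a,b,c\in U$. Raising this polynomial to the power $2N$, we see that Proposition~\ref{prop:division} applies to $\varphi=\id$ for every $N$.

\emph{Step 1: the charts.} In each $S_x$, the element $1$ lies in the ideal generated by the Wronskians of the $z_i$. Expanding these determinants along the first row shows that the $z_i$ generate the unit ideal of $S_x$. Hence the charts $D_+(z_1),\dots,D_+(z_d)$ cover $Y$. Expanding along the second row shows that the elements $\partial_xz_i=x\partial_x(z_i/x)$ also generate the unit ideal. Hence the anchor vanishes nowhere.

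\emph{Step 2: injectivity.} If $\eta(w)=0$, then a power of each $z_i$ annihilates $w$ in $S$. Thus $U^N\cdot w=0$ for some $N$, and \eqref{eq:div1} gives $w=0$.

\emph{Step 3: surjectivity.} Let $s\in\Gamma(Y,T)$. On $D_+(z_i)$ write $s=f_i/z_i^n$ with $f_i\in S^{n+1}$. There is an $l$ such that $(z_iz_j)^l(z_j^nf_i-z_i^nf_j)=0$ for all $i,j$. Replacing $f_i$ by $z_i^lf_i$ and $n$ by $n+l$, we may assume that $z_j^nf_i=z_i^nf_j$. Then $z_i^ns=f_i$ on all of $Y$.

Choose $N\ge\max(1,dn)$, so that every monomial of degree $N$ in $z_1,\dots,z_d$ is divisible by some $z_i^n$. Take $u_\alpha$ and $\lambda_\alpha$ from Proposition~\ref{prop:division}. Each section $u_\alpha s$ is then the image of an element $v_\alpha\in S^{N+1}$. Put $w=\sum_\alpha\lambda_\alpha(v_\alpha)\in\g$. On any chart $D_+(x)$, formula \eqref{eq:div2} gives
\[
\iota_x(w)=\sum_\alpha\Lambda^x_\alpha(v_\alpha)=\sum_\alpha\Lambda^x_\alpha(u_\alpha s)=s.
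\]
Therefore $\eta(w)=s$.
\end{proof}

\subsection{The obstruction for arbitrary algebras}

Let $K(\g)$ be the intersection of the kernels of all homomorphisms from $\g$ to Wronskian special algebras. The quotient $\g/K(\g)$ is Wronskian special, and hence embeds in an anti-pre-Lie algebra.

\begin{theorem}\label{thm:radical}
Let $\g$ be any Lie algebra satisfying \eqref{eq:st5}. Every element of $K(\g)$ commutes with some term of the derived series of $\g$. Consequently, $K(\g)$ is the union of an ascending chain of solvable ideals of $\g$, and it is central if $\g$ is perfect.
\end{theorem}

\begin{proof}
Let $P=\prod_{x\in\g}S$ and $\xi=(x)_{x\in\g}\in P$. Equip $P[\xi^{-1}]$ with the derivation $\xi^{-1}(\ad x)_{x\in\g}$. The computation in Lemma~\ref{lem:charts} shows that the diagonal map $\g\to P[\xi^{-1}]$ is a Lie homomorphism. So for $w\in K(\g)$ there is an $N\ge1$ such that $x^N\cdot w=0$ in $S$ for all $x\in\g$. The powers $x^N$ span $S^N$. Proposition~\ref{prop:division} with $U=\g$ now gives $\Phi^{2N}w=0$.

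The space $\Phi^{2N}$ is stable under the derivations coming from $\g$. For $\varphi\in\Phi^{2N}$ and $y\in\g$, it follows from \eqref{eq:LR} that
\[
[\varphi y,w]=\varphi[y,w]-w(\varphi)y=[y,\varphi w]-2y(\varphi)w=0.
\]
Thus $w$ commutes with $\Phi^{2N}\g$. By \eqref{eq:second} we have $\g^{(2)}\subset\Phi\g$, and by \eqref{eq:LR2} we have $[\Phi^i\g,\Phi^i\g]\subset\Phi^{2i}\g$. Hence $\g^{(l+2)}\subset\Phi^{2^l}\g$, which proves the first assertion.

The elements of $K(\g)$ commuting with $\g^{(l)}$ form an ideal $K_l$ of $\g$. Its derived term $K_l^{(l)}$ lies in $K_l\cap\g^{(l)}$, which is abelian. So $K_l$ is solvable, and $K(\g)=\bigcup_lK_l$.
\end{proof}

In particular, $K(\g)=0$ if $\g$ has no nonzero abelian ideals, which is the embedding theorem of \cite{PR}. Also $K(\g)=0$ for every perfect $\g$ with trivial centre, finitely generated or not.

\section{Anti-pre-Lie algebras with perfect commutator algebra}\label{sec:commutator}

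In this section, we pass from subalgebras of commutator algebras to the commutator algebras themselves. Let $A$ be an anti-pre-Lie algebra. Its commutator satisfies \eqref{eq:st5}, so the algebra $\Phi\subset\End(A)$ is defined. Let $\Psi$ be the ideal of $\widehat\Phi$ generated by all $x(\varphi)$ with $x\in A$ and $\varphi\in\Phi$. It is stable under the derivations coming from $A$.

\subsection{Wronskians and the anti-pre-Lie product}

\begin{lemma}\label{lem:product}
For $x,y\in A$ and $\varphi\in\Phi$,
\[
x\circ(\varphi y)=\varphi(x\circ y)-x(\varphi)y,\qquad(\varphi x)\circ y=\varphi(x\circ y)-2x(\varphi)y.
\]
\end{lemma}

\begin{proof}
All sums in this proof are cyclic in $a,b,c$. By \eqref{eq:AP1},
\[
[a,b]\circ(d\circ c)=d\circ([a,b]\circ c)-[[a,b],d]\circ c,
\]
and the cyclic sum of the first term on the right is zero by \eqref{eq:AP2}. Identity \eqref{eq:AP2} for $([a,b],d,c)$ and the Jacobi identity give $\sum[[a,b],d]\circ c=\sum[c,d]\circ[a,b]$. Together with \eqref{eq:omega}, this yields
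\[
\sum[a,b]\circ(c\circ d)=\sum[a,b]\circ[c,d]-\sum[c,d]\circ[a,b]=-2W(a,b,c)d.
\]
By \eqref{eq:AP1}, the operators $\rho(x)\colon y\mapsto-x\circ y$ form a representation of the commutator algebra. We have just shown that $-2W(a,b,c)=\sum\rho([a,b])\rho(c)$. Comparison with \eqref{eq:derW} gives $[\rho(x),\varphi]=x(\varphi)$ for the generators of $\Phi$, and hence for all $\varphi\in\Phi$. This is the first formula. The second follows from it and \eqref{eq:LR}, since $(\varphi x)\circ y=y\circ(\varphi x)+[\varphi x,y]$.
\end{proof}

Following \cite{LiuBai}, an anti-pre-Lie algebra is an \emph{admissible Novikov algebra} if
\[
\nu(x,y,z)=(x\circ y)\circ z-(x\circ z)\circ y-2x\circ[y,z]
\]
vanishes identically. In that case $x\star y=x\circ y-2y\circ x$ is a Novikov product, and in particular a left-symmetric one \cite[Propositions~3.5 and~3.6]{LiuBai}.

\begin{lemma}\label{lem:nu}
The ideal $\Psi$ annihilates the values of every alternating $\Phi$-bilinear map on $A$. In particular, $\Psi\,\nu(x,y,z)=0$.
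\end{lemma}

\begin{proof}
Fix $\varphi\in\Phi$ and write $\psi_x=x(\varphi)$, so that $\psi_xy=\psi_yx$. If $\beta$ is alternating and $\Phi$-bilinear, then
\[
\psi_x\beta(y,z)=\beta(\psi_yx,z)=\beta(x,\psi_zy)=\beta(\psi_xz,y)=-\psi_x\beta(y,z).
\]
This proves the first assertion. As $\nu$ is alternating in $y$ and $z$, it remains to show that it is $\Phi$-linear in $y$. By Lemma~\ref{lem:product} and \eqref{eq:LR},
\begin{align*}
\nu(x,\varphi y,z)-\varphi\,\nu(x,y,z)={}&-2\psi_{x\circ y}z-\psi_x(y\circ z)+2y(\psi_x)z+\psi_{x\circ z}y\\
&+2\psi_x[y,z]+2\psi_z(x\circ y)-2x(\psi_z)y.
\end{align*}
Here $\psi_{x\circ y}z=\psi_z(x\circ y)$ and $\psi_{x\circ z}y=\psi_y(x\circ z)$. Multiplying $\psi_xy=\psi_yx$ on the right by $z$ gives
\[
\psi_x(y\circ z)-2y(\psi_x)z=\psi_y(x\circ z)-2x(\psi_y)z.
\]
The difference above therefore equals $2\bigl(x(\psi_y)z-x(\psi_z)y+\psi_x[y,z]\bigr)$. It vanishes by transfer, because $x(y\varphi')'z-x(z\varphi')'y=-x\varphi'\,[y,z]$ in $\bk\{X\}$.
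\end{proof}

\subsection{The structure theorem}

\begin{theorem}\label{thm:structure}
Let $A$ be a finitely generated anti-pre-Lie algebra with $[A,A]=A$. Then $\Phi$ is unital, and $\Psi$ is generated by an idempotent $e$. Put $\Phi_1=e\Phi$ and $\Phi_2=(1-e)\Phi$. The algebra $A$ is the direct product of $A_1=eA$ and $A_2=(1-e)A$, and the factors are as follows.
\begin{enumerate}
\item $A_1$ is an admissible Novikov algebra and an invertible $\Phi_1$-module. Its product is
\[
x\circ y=-\nabla_xy-2\nabla_yx,
\]
where $\nabla_xy$ is $\Phi_1$-linear in $x$ and satisfies $\nabla_x(\varphi y)=\varphi\nabla_xy+x(\varphi)y$.
\item $A_2$ is a projective $\Phi_2$-module of rank three with a $\Phi_2$-bilinear product. Over every residue field of $\Phi_2$, its commutator algebra is a form of $\fsl_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $A=\Phi A$ by \eqref{eq:second}. So a finite set of generators of $A$ lies in $\fb A$, for an ideal $\fb$ as in Lemma~\ref{lem:unit}. By Lemma~\ref{lem:product},
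\[
(\varphi x)\circ(\psi y)=\varphi\bigl(x\circ(\psi y)\bigr)-2\psi\,x(\varphi)y,
\]
so $\fb A$ is a subalgebra, and equals $A$. Hence $\id\in\Phi$. Finitely many Wronskians then generate the unit ideal, and \eqref{eq:Cramer} shows that $A$ is a finitely generated $\Phi$-module.

\emph{Step 1: the idempotent.} Put $B=\{a\in A\mid\Psi a=0\}$. By Lemma~\ref{lem:product} and \eqref{eq:LR}, both $B$ and $\Psi A$ are ideals of $A$. By Lemma~\ref{lem:nu}, $A/B$ is an admissible Novikov algebra. So is $\bar A=A/(B+\Psi A)$, and its product is $\Phi$-bilinear.

Suppose that $\bar A\ne0$. Then $C=\bar A/\fm\bar A\ne0$ for some maximal ideal $\fm\subset\Phi$. Some Wronskian lies outside $\fm$, so $C$ has dimension at most three over $\Phi/\fm$ by \eqref{eq:Cramer}. Being perfect, the commutator algebra of $(C,\star)$ is simple of dimension three. The left multiplications for $\star$ form a representation of it, and the identity map is a $1$-cocycle with values in that representation. By Whitehead's lemma, there is $c\in C$ with $x\star c=x$ for all $x$. Then the map $x\mapsto c\star x-x\star c$ has trace $-3$, since a perfect Lie algebra acts by traceless operators in every finite-dimensional representation. The same fact applied to the adjoint representation says that this trace is zero, a contradiction.

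Thus $\Psi(A/B)=A/B$. By Nakayama's lemma, there is $e\in\Psi$ with $(1-e)A\subset B$. As $\Phi$ acts faithfully on $A$, we get $\Psi(1-e)=0$. Hence $e^2=e$ and $\Psi=e\Phi$. Derivations annihilate idempotents, so Lemma~\ref{lem:product} gives $A=A_1\times A_2$, with $A_2=B$.

\emph{Step 2: the first factor.} The algebra $A_1\cong A/B$ is admissible Novikov. Write $e=\sum_i\chi_i\,x_i(\varphi_i)$ with $\chi_i\in\Phi_1$ and $x_i\in A_1$. By \eqref{eq:LR}, every $y\in A_1$ satisfies
\[
y=\sum_i\chi_i\,y(\varphi_i)\,x_i,
\]
and the maps $y\mapsto\chi_i\,y(\varphi_i)$ are $\Phi_1$-linear. Hence $A_1$ is a finitely generated projective $\Phi_1$-module. It is faithful, and its second exterior power vanishes by Lemma~\ref{lem:nu}. So it has rank one. For $\nabla_xy=\frac13(x\circ y-2y\circ x)$, the stated properties follow from Lemma~\ref{lem:product} and \eqref{eq:LR}.

\emph{Step 3: the second factor.} The ideal $\Psi$ annihilates $A_2$. Hence the product of $A_2$ is $\Phi_2$-bilinear, and by \eqref{eq:Wphi} the map $W\colon A_2^3\to\Phi_2$ is $\Phi_2$-trilinear. Where $W(a,b,c)$ is invertible, the elements $a,b,c$ span $A_2$ by \eqref{eq:Cramer}, and they are independent because $W$ is alternating. These open sets cover $\Spec\Phi_2$. So $A_2$ is projective of rank three. The commutator algebra of each fibre is perfect of dimension three, and hence is a form of $\fsl_2$.
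\end{proof}

The next example shows that subalgebras of commutator algebras need not be commutator algebras, even among finitely generated perfect Lie algebras.

\begin{example}
In $\bk[t,s]/(s^2)$, with $t'=1$, $s'=0$ and the bracket \eqref{eq:Wr}, consider the subalgebra $\langle1,t,t^2\rangle\oplus s\,\bk[t]$. Let $\g$ be its quotient by the ideal $\langle s,st,st^2\rangle$. The algebra $\g$ satisfies \eqref{eq:st5}, is perfect, and is generated by $1$, $t^2$ and $st^3$. It is an extension of $\fsl_2$ by an infinite-dimensional abelian ideal, so none of the embedding theorems of \cite{Raz85,ZS,PR} applies to it. By Theorem~\ref{thm:perfect}, it embeds in an anti-pre-Lie algebra.

The Wronskian of three polynomials of degree at most two is constant. Hence every $x(\varphi)$ acts as multiplication by a multiple of $s$, and $\Psi^2=0$. For $\varphi=W(1,t,st^3)=6st$ and $x=t^2$, we have $x(\varphi)x=6st^4\ne0$. So $\Psi$ is not generated by an idempotent. By Theorem~\ref{thm:structure}, $\g$ is not the commutator algebra of any anti-pre-Lie algebra.
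\end{example}

\section{Open questions}\label{sec:open}

We end with three questions that the results above do not settle.

\subsection{Novikov algebras and anti-pre-Lie algebras}
Does every Lie subalgebra of an anti-pre-Lie algebra embed in a Novikov algebra? The answer is positive for finitely generated perfect algebras, by Theorem~\ref{thm:perfect}. By Theorem~\ref{thm:radical}, a counterexample must have a nonzero abelian ideal.

\subsection{Perfect algebras with infinitely many generators}
If $\g$ is perfect and satisfies \eqref{eq:st5}, then $K(\g)$ is central. Is it always zero? Our proof in the finitely generated case uses the unit of $\Phi$, which need not exist in general.

\subsection{Small dimensions}
Is seven the least dimension of a Lie algebra which satisfies \eqref{eq:st5} and embeds in no anti-pre-Lie algebra?

\appendix

\section{Computations with differential polynomials}\label{app}

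We first check covariance. For $f$ of weight $m$ and homogeneous $g$, the definition of $\varepsilon$ gives
\[
\varepsilon(fg)=\varepsilon(f)g+f\varepsilon(g),\qquad\varepsilon(f')=\varepsilon(f)'-my''f.
\]
Hence a covariant $f$ of weight $m$ satisfies
\[
\varepsilon(f')=-my''f,\qquad\varepsilon(f'')=-my'''f-(2m-1)y''f',
\]
and a variable $x$ satisfies
\begin{gather*}
\varepsilon(x')=-y''x,\qquad\varepsilon(x'')=-y'''x-y''x',\qquad\varepsilon(x''')=-y^{(4)}x-2y'''x',\\
\varepsilon(x^{(4)})=-y^{(5)}x-3y^{(4)}x'-2y'''x''+2y''x'''.
\end{gather*}
Applying $\varepsilon$ to determinants row by row, we find
\[
\varepsilon(W)=0,\qquad\varepsilon(D_{014})=-2y'''W+2y''D_{013},\qquad\varepsilon(D_{023})=2y'''W-y''D_{013}.
\]
Thus $\varepsilon(\Sigma)=2y'''W$.

Next, for variables $p,q,r$ put $p^*=[q,r]$, and define $q^*$ and $r^*$ cyclically. With $W=W(p,q,r)$ and all sums cyclic, row expansion of determinants gives
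\begin{equation}\label{eq:sums}
\begin{gathered}
\sum p^*p=\sum p^*p'=\sum(p^*)'p=0,\\
\sum p^*p''=W,\qquad\sum(p^*)'p'=-W,\qquad\sum(p^*)''p=W.
\end{gathered}
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:lowering}]
Put $E(x,f)=xf''-(2m-1)x'f'+m(2m-1)x''f$, and let $f$ be a covariant of weight $m$. In $\varepsilon(E(x,f))$, the coefficient of $y''xf'$ is $-(2m-1)+(2m-1)=0$. The coefficient of $y''x'f$ is $m(2m-1)-m(2m-1)=0$. The coefficient of $y'''xf$ is $-m-m(2m-1)=-2m^2$. There are no other terms, so
\[
\varepsilon\bigl(W\,E(x,f)+m^2\Sigma\,xf\bigr)=-2m^2y'''Wxf+2m^2y'''Wxf=0.
\]
Both summands have weight $m-1$, which proves the first assertion.

For arbitrary $f$, formulas \eqref{eq:sums} give $\sum p^*pf=0$ and
\[
\sum E(p^*,pf)=\bigl(1+(2m-1)+m(2m-1)\bigr)W(p,q,r)f=m(2m+1)W(p,q,r)f.
\]
This proves \eqref{eq:lowering}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:omega}, \eqref{eq:second} and \eqref{eq:Wphi}]
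By \eqref{eq:sums},
\[
\sum[p^*,[p,d]]=\sum p^*(pd''-p''d)-\sum(p^*)'(pd'-p'd)=-2W(p,q,r)d,
\]
which is \eqref{eq:omega}. Subtract from \eqref{eq:omega} the same identity with $c$ and $d$ interchanged. On the left, everything cancels except $2[[a,b],[c,d]]$. This proves \eqref{eq:second}.

Finally, put $d=[b,c]$. Expansion along the first column gives
\[
W(\varphi a,b,c)=\varphi W(a,b,c)+\varphi'(2a'd-ad')+\varphi''ad.
\]
The sum of the last two terms is $2d(a\varphi')'-a(d\varphi')'$, which proves \eqref{eq:Wphi}.
\end{proof}

\end{document}
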